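\documentclass[a4paper, 12pt]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\ind}[1]{\mathbf{1}_{\left\{#1\right\}}}
\newcommand{\norm}[1]{\left\|#1\right\|_1}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}

\title{A short proof of the fluid limit for\\interacting queues in sparse dynamic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

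\begin{document}

\maketitle

\begin{abstract}
\noindent Consider $n$ servers linked by a random graph that is redrawn from time to time from a permutation-invariant law, and suppose that every task joins the shortest queue in the neighborhood of the server where it arrives. Goldsztajn, Borst and van Leeuwaarden proved that the occupancy process has a fluid limit which involves the graph only through the limiting outdegree distribution. We give a short and elementary proof of their theorem in full generality, including unbounded degrees and random initial states. Besides the law of large numbers for the Poisson process, we use one probabilistic estimate, at one fixed time. The remaining work is done path by path and exploits that the fluid dynamics do not increase $\ell_1$ distances. No maximal inequality, tightness criterion on path space or Skorohod representation is needed. The proof also shows that the fluid equations have a unique solution for every limiting outdegree distribution.
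\end{abstract}

\section{Introduction}
\label{sec: introduction}

We study $n$ single-server queues with exponential service times of unit mean, fed by Poisson arrivals of total rate $\lambda_n$. A task appears at a uniformly random server and joins a shortest queue in the neighborhood of that server. Neighborhoods are determined by a random graph, which is replaced by an independent copy at certain resampling times.

The object of interest is the occupancy process $\bq_n$, where $\bq_n(t, i)$ is the proportion of queues of length at least $i$ at time $t$. Let $n\bJ_n(t, i)$ count the tasks that have joined a queue of length at least $i$ by time $t$, and let $n\bK_n(t, i)$ count the tasks that have left a queue of length exactly $i$. Then
\begin{equation}
\label{eq: balance}
\bq_n(t, i) = \bq_n(0, i) + \bJ_n(t, i - 1) - \bJ_n(t, i) - \bK_n(t, i) \quad \text{for all} \quad i \geq 1.
\end{equation}
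The difficult terms are the fluxes $\bJ_n$. A graph may be used by many tasks in a row, and it then becomes correlated with the queue lengths.

Goldsztajn, Borst and van Leeuwaarden \cite[Theorem 1]{GBL} showed that this correlation is invisible in the limit, provided that the resampling is frequent enough. Specifically, $\bq_n$ is relatively compact and its limit points solve a system of differential equations that involves only the arrival rate and the limiting outdegree distribution. The purpose of this paper is to give a simpler proof of that theorem. The proof relies on no result from \cite{GBL}, and it has a stronger conclusion: the equations have a unique solution, and $\bq_n$ stays close to the solution that starts at $\bq_n(0)$.

\subsection{Overview of the main result}

The proof in \cite{GBL} splits the fluxes into three processes, defined differently in two resampling regimes. The errors are controlled uniformly in time with an embedded martingale, tightness on path space is derived from Chernoff bounds and moduli of continuity, and the limit is identified on a Skorohod representation, after a change of topology and a measurability argument. We replace this with three short steps.

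The first step is a bound at a fixed time (Proposition \ref{prop: averaging}). A task contributes to $\bJ_n(\cdot, i)$ exactly when its neighborhood lies in the set $S$ of servers with at least $i$ tasks. We center the indicator of this event, and then freeze $S$ at the first arrival that uses the current graph. Freezing there, and not at the resampling time, costs nothing for a task that has a graph to itself, so a single estimate covers both regimes. Moreover, the centering term is frozen together with the indicator, so no sampled version of $\bq_n$ remains in the equations.

The second step is deterministic (Proposition \ref{prop: pathwise}). Since $\bJ_n$ and $\bK_n$ are monotone in time, estimates at rational times already give uniform convergence of each coordinate. Convergence in $\ell_1$ requires no further probabilistic input. Indeed, \eqref{eq: balance} telescopes, so the mass above level $i$ grows by at most $\bJ_n(t, i)$, and this flux is easy to bound \emph{after} passing to the limit.

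The third step is the observation that the fluid equations contract the $\ell_1$ distance, even when their right-hand side is discontinuous (Lemma \ref{lem: contraction}). As a result, $\bq_n$ is asymptotically a continuous function of $\bq_n(0)$, and it inherits weak convergence from the initial states.

\subsection{Related work}

When each task samples a fixed number of queues afresh, the fluid limit goes back to \cite{VDK, Mitzenmacher}. A diverging number of samples was treated in \cite{MBLW, BBD}, and static graphs with diverging degrees in \cite{MBL, BMW}. Particle systems on sparse graphs that are relabeled after every interaction were studied in \cite{SKMX}.

For the present model, the only earlier proof that we know is the one in \cite{GBL}, and we keep three of its ideas. These are to bound the effect of freezing the state through the maximum indegree, to use the orthogonality of terms that involve different graphs, and to identify the flux by differentiation, computing it from the balance equations when $\bq(t, i) = 1$. Extracting fluid limits along individual sample paths is a standard technique; see \cite{Bramson, TX, GTZ}.

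The proof of Lemma \ref{lem: contraction} adapts the classical $L^1$ contraction argument for monotone schemes for conservation laws \cite{CM}. A related contraction, for coupled copies of the finite supermarket model, is used in \cite{LM}. Uniqueness for the fluid equations was known when the limiting outdegree has finite mean \cite[Proposition 2]{GBL} and when it is almost surely infinite \cite[Proposition 2.1]{BBD}. We have not found the general case in the literature.

\subsection{Some basic notation}

Sequences are indexed by $\{0, 1, \dots\}$. Occupancy states belong to the closed set
\[
Q := \left\{q \in \ell_1 : 1 = q(0) \geq q(1) \geq \dots \geq 0\right\}.
\]
The space $D_{\ell_1}[0, \infty)$ of c\`adl\`ag paths in $\ell_1$ carries the topology of uniform convergence on compact sets and the $\sigma$-algebra generated by the projections. The symbol $\Rightarrow$ stands for convergence of the expectations of all bounded, continuous and measurable functionals. For a constant limit, this is convergence in probability.

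\subsection{Organization of the paper}

Section \ref{sec: model} describes the model and Section \ref{sec: fluid limit} states the theorem. The contraction property is established in Section \ref{sec: trajectories}, and Section \ref{sec: proof} contains the remainder of the proof.

\section{Model description}
\label{sec: model}

We follow the construction in \cite[Section 6 and Appendix C]{GBL}. The servers are the nodes of a simple directed graph on $V_n := \{1, \dots, n\}$. Given such a graph $g$, the neighborhood $N_g(u)$ is formed by $u$ and the heads of the edges that leave $u$.

The resampling process $\calR_n$ is a counting process with jump times $\sigma_n^1 < \sigma_n^2 < \cdots$, and we set $\sigma_n^0 := 0$. We call $(\sigma_n^{m - 1}, \sigma_n^m]$ the $m$th \emph{period}. The graph in force during this period is $G_n^m$. These graphs have a common law, which is invariant under permutations of $V_n$. We write $p_n(d)$ for the probability that a uniformly chosen node has outdegree $d$, and $d_n^-$ for a constant that bounds all the indegrees almost surely.

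Tasks arrive at the jump times $\tau_n^1 < \tau_n^2 < \cdots$ of a Poisson process $\calN_n^a$ of rate $\lambda_n$. Task $k$ has a \emph{location} $u_n^k$ that is uniform in $V_n$, and it joins a shortest queue in the current neighborhood of $u_n^k$. Ties may be broken by any rule based on the past, the current neighborhood and auxiliary random variables. Departures are generated by unit-rate Poisson processes $\calN_i^d$, independent of each other and of $\calN_n^a$, through
\begin{equation}
\label{eq: departures}
\bK_n(t, i) = \frac{1}{n}\calN_i^d\left(n\int_0^t \left[\bq_n(s, i) - \bq_n(s, i + 1)\right]ds\right).
\end{equation}
At each jump of this process, an auxiliary random variable selects uniformly the queue of length $i$ that loses a task.

The graphs and the locations are mutually independent. They are also independent of the remaining primitives, namely the Poisson processes, the resampling process, the initial queue lengths and the auxiliary variables. No other independence is required. In particular, the resampling times may depend on the arrival times. We place the systems for all $n$ on one probability space; their joint law plays no role.

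\section{Fluid limit}
\label{sec: fluid limit}

For each task $k$, let $k^*$ be the first task that arrives in the same period as $k$. Let $c_n^k$ be the total number of arrivals and departures in $[\tau_n^{k^*}, \tau_n^k)$, and put
\[
\gamma_n(t) := \frac{d_n^- + 1}{n^2}E\Bigg[\sum_{k = 1}^{\calN_n^a(t)} c_n^k\Bigg].
\]

\begin{assumption}
\label{ass: main}
As $n \to \infty$, we have $\lambda_n / n \to \lambda \in (0, \infty)$, $p_n(d) \to p(d)$ for each $d \geq 0$, and $\gamma_n(t) \to 0$ for each $t \geq 0$.
\end{assumption}

The first two conditions are those of \cite[Assumption 1]{GBL}. In place of the third, that paper assumes that the resampling processes \emph{pseudo-separate events}, which means the following \cite[Definition 1]{GBL}. Let $A_n^m$ and $D_n^m$ count the arrivals and the departures in period $m$, and say that $\calR_n$ \emph{separates arrivals fully} if $A_n^m \leq 1$ for all $m$ almost surely. Along the indexes $n$ for which this fails, if there are infinitely many, it is required for every $t$ that the longest stretch of $[0, t]$ without resampling vanishes in probability, and that $E[\Sigma_n(t)] \to 0$, where
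\[
\Sigma_n(t) := \frac{1}{n^2}\sum_{m = 1}^{\calR_n(t) + 1}\left[\left(d_n^- + 1\right)\left(A_n^m + D_n^m - 1\right)A_n^m + \left(A_n^m\right)^2\right].
\]

\begin{proposition}
\label{prop: pseudo-separation}
Pseudo-separation implies that $\gamma_n(t) \to 0$ for each $t \geq 0$.
\end{proposition}

\begin{proof}
If $\calR_n$ separates arrivals fully, then $k^* = k$ for all $k$ and $\gamma_n(t) = 0$. In any case, $c_n^k \leq A_n^m + D_n^m - 1$ for each of the $A_n^m$ tasks of period $m$, and the tasks that arrive by time $t$ belong to the first $\calR_n(t) + 1$ periods. Hence $\gamma_n(t) \leq E[\Sigma_n(t)]$.
\end{proof}

Define $\varphi(x) := \sum_{d \geq 0} p(d)x^d$ for $x \in [0, 1]$, and let $p(\infty) := 1 - \varphi(1)$, which is nonnegative by Fatou's lemma. For a nonincreasing sequence $q$ with values in $[0, 1]$, set $a_0(q) := 1$ and
\[
a_i(q) := q(i)\varphi\left(q(i)\right) + \left[p(\infty) - \frac{1 - q(i + 1)}{\lambda}\right]^+\ind{q(i) = 1} \quad \text{for} \quad i \geq 1.
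\]
A \emph{fluid trajectory} is a function $\bq : [0, \infty) \to Q$, continuous in the $\ell_1$ norm, such that
\begin{equation}
\label{eq: fluid}
\bq(t, i) = \bq(0, i) + \lambda\int_0^t \left[a_{i - 1}(\bq(s)) - a_i(\bq(s))\right]ds - \int_0^t \left[\bq(s, i) - \bq(s, i + 1)\right]ds
\end{equation}
for all $i \geq 1$ and $t \geq 0$.

\begin{theorem}
\label{the: fluid limit}
Let Assumption \ref{ass: main} hold and let the initial states $\bq_n(0)$ be tight in $\ell_1$.
\begin{enumerate}
\item[(a)] From any subsequence of the processes $\bq_n$ one can extract a subsequence that converges weakly in $D_{\ell_1}[0, \infty)$. Every weak limit point is almost surely a fluid trajectory.
\item[(b)] Each $q \in Q$ is the initial condition of exactly one fluid trajectory $\Phi(q) = (\Phi_t(q))_{t \geq 0}$, and
\begin{equation}
\label{eq: approximation}
\sup_{t \in [0, T]} \norm{\bq_n(t) - \Phi_t\left(\bq_n(0)\right)} \Rightarrow 0 \quad \text{for all} \quad T \geq 0.
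\end{equation}
\end{enumerate}
\end{theorem}

In view of Proposition \ref{prop: pseudo-separation}, part (a) contains \cite[Theorem 1]{GBL}. We will prove (b) and deduce (a) from it.

\begin{remark}
The condition on $\gamma_n$ is often easy to check directly. Suppose that all the primitives are independent and $\calR_n$ is a Poisson process of rate $\mu_n$. Arrivals and departures occur at total rate at most $\lambda_n + n$, and on average each of them is followed by $\lambda_n / \mu_n$ arrivals in the same period. Thus $\gamma_n(t) = O\left((d_n^- + 1) / \mu_n\right)$.
\end{remark}

\section{Properties of fluid trajectories}
\label{sec: trajectories}

The function $f(x) := x\varphi(x)$ is nondecreasing and $f(1) = 1 - p(\infty)$. For $i \geq 1$, the definition of $a_i$ gives
\begin{equation}
\label{eq: bounds for a}
f(q(i)) \leq a_i(q) \leq q(i), \quad \text{with equality on the left if} \quad q(i) < 1.
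\end{equation}
This is enough for the contraction property.

\begin{lemma}
\label{lem: contraction}
Any two fluid trajectories satisfy $\norm{\bx(t) - \by(t)} \leq \norm{\bx(0) - \by(0)}$ for all $t \geq 0$.
\end{lemma}

\begin{proof}
Let $z_i(t) := \bx(t, i) - \by(t, i)$ and $h_i(t) := \lambda[a_i(\bx(t)) - a_i(\by(t))]$, so that $z_0 = h_0 = 0$. If $z_i(t) > 0$, then $\by(t, i) < 1$, and \eqref{eq: bounds for a} gives
\[
a_i(\by(t)) = f(\by(t, i)) \leq f(\bx(t, i)) \leq a_i(\bx(t)).
\]
By symmetry, $z_ih_i \geq 0$ at all times. So there are signs $e_i(t) \in \{-1, 1\}$ with $e_iz_i = |z_i|$ and $e_ih_i = |h_i|$. Each $z_i$ is Lipschitz, and the derivatives of $z_i$ and $|z_i|$ vanish almost everywhere on $\{z_i = 0\}$. Therefore, for $i \geq 1$ and almost every time,
\[
\frac{d}{dt}|z_i| = e_i\dot{z}_i = e_i\left(h_{i - 1} - h_i - z_i + z_{i + 1}\right) \leq |h_{i - 1}| - |h_i| - |z_i| + |z_{i + 1}|.
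\]
The right-hand side telescopes, which leads to
\[
\sum_{i = 1}^j |z_i(t)| \leq \sum_{i = 1}^j |z_i(0)| + \int_0^t |z_{j + 1}(s)|ds.
\]
The integral tends to zero as $j \to \infty$ by bounded convergence.
\end{proof}

\section{Proof of the fluid limit}
\label{sec: proof}

\subsection{Stochastic equations}

Let $G$ have the law of the graphs and let $U$ be an independent uniform node. The law of the set $N_G(U)$ is invariant under permutations, so this set is uniform given its size. Hence, for every fixed $S \subset V_n$,
\begin{equation}
\label{eq: beta}
P\left(N_G(U) \subset S\right) = \beta_n\left(\frac{|S|}{n}\right), \quad \text{where} \quad \beta_n(y) := \sum_{d = 0}^{n - 1} p_n(d)\binom{ny}{d + 1}\binom{n}{d + 1}^{-1}.
\end{equation}

\begin{lemma}
\label{lem: beta}
Let $n \to \infty$ and $y \to x \in [0, 1]$ jointly, with $ny \in \{0, \dots, n\}$. Then $\liminf \beta_n(y) \geq f(x)$, and $\beta_n(y) \to f(x)$ if $x < 1$.
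\end{lemma}

\begin{proof}
Term $d$ in \eqref{eq: beta} tends to $p(d)x^{d + 1}$ and is at most $y^{d + 1}$. Apply Fatou's lemma for the first claim and dominated convergence for the second.
\end{proof}

We measure the errors in the arrival and departure terms of \eqref{eq: balance} by
\begin{align*}
\bv_n(t, i) &:= \bJ_n(t, i) - \frac{1}{n}\sum_{k = 1}^{\calN_n^a(t)} \beta_n\left(\bq_n\left(\tau_n^{k-}, i\right)\right), \\
\bw_n(t, i) &:= \bK_n(t, i) - \int_0^t \left[\bq_n(s, i) - \bq_n(s, i + 1)\right]ds,
\end{align*}
where $\bq_n(\tau_n^{k-})$ is the occupancy state just before task $k$ arrives.

\subsection{Vanishing processes}

\begin{proposition}
\label{prop: averaging}
For all $i \geq 1$ and $t \geq 0$,
\[
E\left|\bv_n(t, i)\right| \leq 2\gamma_n(t) + \sqrt{2\gamma_n(t) + \lambda_nt / n^2}.
\]
\end{proposition}

\begin{proof}
For a graph $g$, a node $u$ and a set $S \subset V_n$, let
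\[
F(g, u, S) := \ind{N_g(u) \subset S} - \beta_n\left(|S| / n\right) \in [-1, 1].
\]
By \eqref{eq: beta}, $E[F(G, U, S)] = 0$ for each fixed $S$. If the indegrees of $g$ are at most $d_n^-$, then each node lies in at most $d_n^- + 1$ neighborhoods. So replacing $S$ by $S'$ changes the indicator for at most $(d_n^- + 1)|S \triangle S'|$ nodes $u$. By \eqref{eq: beta}, it then changes the second term by at most $(d_n^- + 1)|S \triangle S'| / n$. Consequently,
\begin{equation}
\label{eq: lipschitz}
E\left|F(g, U, S) - F(g, U, S')\right| \leq \frac{2(d_n^- + 1)}{n}|S \triangle S'|.
\end{equation}

Let $g_k$ be the graph used by task $k$, and let $S_k$ be the set of servers with at least $i$ tasks just before $\tau_n^k$. Then
\[
\bv_n(t, i) = \frac{1}{n}\sum_{k = 1}^{\calN_n^a(t)} F\left(g_k, u_n^k, S_k\right),
\]
and we compare term $k$ with $Y_k := F(g_k, u_n^k, S_{k^*})$. Condition on all the primitives except for the graphs and the locations, and write $E'$ for the conditional expectation. This fixes the arrival times and the map $k \mapsto k^*$, and does not alter the joint law of the graphs and the locations.

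The location $u_n^k$ is independent of $(g_k, S_k, S_{k^*})$, and $|S_k \triangle S_{k^*}| \leq c_n^k$. So \eqref{eq: lipschitz} gives
\begin{equation}
\label{eq: freezing}
E'\left|F\left(g_k, u_n^k, S_k\right) - Y_k\right| \leq \frac{2(d_n^- + 1)}{n}E'\left[c_n^k\right].
\end{equation}
If $j < k^*$, then $Y_j$ and $S_{k^*}$ are functions of the graphs and locations of the periods that precede the period of task $k$. These are independent of $(g_k, u_n^k)$, and thus $E'[Y_jY_k] = 0$. The number of indexes $j$ with $k^* \leq j < k$ is $k - k^* \leq c_n^k$, so
\begin{equation}
\label{eq: orthogonality}
E'\Bigg[\Bigg(\sum_{k = 1}^{\calN_n^a(t)} Y_k\Bigg)^2\Bigg] \leq \sum_{k = 1}^{\calN_n^a(t)}\left(1 + 2E'\left[c_n^k\right]\right).
\end{equation}
Now remove the conditioning. By \eqref{eq: freezing}, the mean distance between $\bv_n(t, i)$ and $\frac{1}{n}\sum_k Y_k$ is at most $2\gamma_n(t)$. By \eqref{eq: orthogonality}, the latter sum has second moment at most $\lambda_nt / n^2 + 2\gamma_n(t)$. The Cauchy--Schwarz inequality finishes the proof.
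\end{proof}

Note that $\bJ_n(t, 0) = \calN_n^a(t) / n$, and that $|\bw_n(t, i)| \leq \sup_{s \leq t}|\calN_i^d(ns) / n - s|$ by \eqref{eq: departures}. Hence Proposition \ref{prop: averaging} and the law of large numbers for the Poisson process show that each of the following limits holds in probability:
\begin{equation}
\label{eq: good}
\bJ_n(t, 0) \to \lambda t, \quad \bv_n(t, i) \to 0 \quad \text{and} \quad \bw_n(t, i) \to 0 \quad \text{for all } i \geq 1 \text{ and rational } t \geq 0.
\end{equation}
There are countably many of them. So every subsequence contains a subsequence along which \eqref{eq: good} holds almost surely.

\subsection{Characterization of a subsequential limit}

No probability is involved in the next result.

\begin{proposition}
\label{prop: pathwise}
Fix an outcome and a subsequence along which \eqref{eq: good} holds and $\bq_n(0) \to q$ in $\ell_1$. Along a further subsequence, $\bq_n$ converges in $D_{\ell_1}[0, \infty)$ to a fluid trajectory with initial condition $q$.
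\end{proposition}

\begin{proof}
\emph{Convergence of the coordinates.} The functions $\bJ_n(\cdot, i)$ and $\bK_n(\cdot, i)$ are nondecreasing and start at zero. By \eqref{eq: good}, their increments between rational times $r < s$ are at most $\lambda(s - r) + o(1)$ and $s - r + o(1)$, respectively. A diagonal argument gives a subsequence along which all of them converge at all rational times, and the limits extend to Lipschitz functions. Monotone functions that converge on the rationals to a continuous function do so uniformly on compact sets. By \eqref{eq: balance}, each $\bq_n(\cdot, i)$ then converges uniformly on compact sets to a Lipschitz function $\bq(\cdot, i)$. Writing $\bJ$ for the limit of $\bJ_n$, we obtain from \eqref{eq: good} that $\bJ(t, 0) = \lambda t$ and
\begin{equation}
\label{eq: limit balance}
\bq(t, i) = q(i) + \bJ(t, i - 1) - \bJ(t, i) - \int_0^t \left[\bq(s, i) - \bq(s, i + 1)\right]ds \quad \text{for all} \quad i \geq 1.
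\end{equation}

\emph{Identification of the flux.} Fix $t > 0$ at which all the functions $\bJ(\cdot, i)$ are differentiable; almost every $t$ qualifies. Fix $i \geq 1$ and let $b := \dot{\bJ}(t, i) / \lambda$. We claim that $b = a_i(\bq(t))$. For rationals $0 \leq r < t < s$, it follows from \eqref{eq: good} that
\[
\frac{\bJ(s, i) - \bJ(r, i)}{\lambda(s - r)} = \lim_{n \to \infty} \frac{1}{\calN_n^a(s) - \calN_n^a(r)}\sum_{r < \tau_n^k \leq s} \beta_n\left(\bq_n\left(\tau_n^{k-}, i\right)\right).
\]
The arguments of $\beta_n$ in this average are uniformly close to $\bq(t, i)$ when $s - r$ is small and $n$ is large. Letting $r, s \to t$ and using Lemma \ref{lem: beta}, we get $b \geq f(\bq(t, i))$, with equality if $\bq(t, i) < 1$. This proves the claim when $\bq(t, i) < 1$.

If $\bq(t, i) = 1$, then $\bq(\cdot, 1), \dots, \bq(\cdot, i)$ all attain their maximum at $t$, so their derivatives vanish there. Adding the first $i$ equations in \eqref{eq: limit balance} and differentiating gives $\lambda(1 - b) = 1 - \bq(t, i + 1)$, that is,
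\[
b - f(1) = p(\infty) - \frac{1 - \bq(t, i + 1)}{\lambda}.
\]
Since $b \geq f(1)$, the right-hand side equals its positive part, and the claim follows again. Thus $\bJ(t, i) = \lambda\int_0^t a_i(\bq(s))ds$ for all $t$ and $i$, and \eqref{eq: limit balance} is \eqref{eq: fluid}.

\emph{Convergence in $\ell_1$.} Fix $T \geq 0$. Summing \eqref{eq: balance} over the levels above $i$ and dropping negative terms, we get
\[
\sup_{t \in [0, T]}\sum_{j > i} \bq_n(t, j) \leq \sum_{j > i} \bq_n(0, j) + \bJ_n(T, i) \longrightarrow \varepsilon_i := \sum_{j > i} q(j) + \bJ(T, i).
\]
By Fatou's lemma, $\sum_{j > i} \bq(t, j) \leq \varepsilon_i$ for $t \leq T$. In particular $\bq(t) \in Q$, so $\bq(t, i) \to 0$ as $i \to \infty$. Then \eqref{eq: bounds for a} and bounded convergence give
\[
\bJ(T, i) \leq \lambda\int_0^T \bq(s, i)ds \to 0, \quad \text{and hence} \quad \varepsilon_i \to 0.
\]
The first $i$ coordinates converge uniformly, so $\limsup_n \sup_{t \leq T}\norm{\bq_n(t) - \bq(t)} \leq 2\varepsilon_i$ for every $i$, and this limit superior is zero. Finally, $\bq$ is continuous in $\ell_1$ because its coordinates are continuous and its tails are uniformly small on $[0, T]$.
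\end{proof}

\begin{proof}[Proof of Theorem \ref{the: fluid limit}]
Given $q \in Q$, consider systems with the same arrival rates and graph laws, in which the graph is resampled at every arrival and $\bq_n(0, i) = \lfloor nq(i)\rfloor / n$. For these systems $\gamma_n = 0$ and $\bq_n(0) \to q$ in $\ell_1$. Applying Proposition \ref{prop: pathwise} to one outcome for which \eqref{eq: good} holds along a subsequence, we obtain a fluid trajectory $\Phi(q)$ that starts at $q$. By Lemma \ref{lem: contraction}, it is unique and $\Phi : Q \to D_{\ell_1}[0, \infty)$ is continuous.

We return to the original systems. By tightness, \eqref{eq: approximation} follows if
\[
Z_n := \ind{\bq_n(0) \in C}\sup_{t \in [0, T]} \norm{\bq_n(t) - \Phi_t\left(\bq_n(0)\right)} \Rightarrow 0
\]
for every compact set $C \subset Q$. It is enough to show that $Z_n \to 0$ almost surely along any subsequence for which \eqref{eq: good} holds almost surely. Fix an outcome satisfying \eqref{eq: good} and suppose that $Z_n \geq \varepsilon > 0$ for infinitely many $n$. For these $n$ we have $\bq_n(0) \in C$, so we may assume that $\bq_n(0) \to q \in C$. Along a further subsequence, $\bq_n \to \Phi(q)$ by Proposition \ref{prop: pathwise}, while $\Phi(\bq_n(0)) \to \Phi(q)$ by continuity. This contradicts $Z_n \geq \varepsilon$ and proves (b).

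For (a), let $H$ be a bounded, continuous and measurable functional on $D_{\ell_1}[0, \infty)$. With probability arbitrarily close to one, uniformly in $n$, the path $\Phi(\bq_n(0))$ lies in a fixed compact set $\Phi(C)$. So \eqref{eq: approximation} gives $H(\bq_n) - H(\Phi(\bq_n(0))) \Rightarrow 0$. As $H \circ \Phi$ is bounded and continuous, we conclude that along any subsequence
\[
\bq_n(0) \Rightarrow q \quad \text{implies} \quad \bq_n \Rightarrow \Phi(q),
\]
where $q$ may now be random. By Prohorov's theorem in $\ell_1$, every subsequence contains one along which $\bq_n(0)$ converges weakly, and this gives the first assertion of (a). If $\bq_n \Rightarrow \bq$ along some subsequence, then $\bq_n(0) \Rightarrow \bq(0)$. Hence $\bq$ has the law of $\Phi(\bq(0))$, and is almost surely a fluid trajectory.
\end{proof}

\end{document}
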